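\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Def}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\la}{\lambda}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Rearrangements of dyadic weights]{Rearrangements of dyadic weights and
reverse H\"older inequalities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} Nikolidakis and Melas showed that a dyadic reverse H\"older
inequality on $[0,1]^n$ with constant $c$ passes to the non-increasing
rearrangement of the weight, on the intervals $(0,t]$, with constant
$2^nc-2^n+1$. We give a short proof of this theorem and of its version for
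homogeneous trees. The proof consists of one Calder\'on--Zygmund decomposition
and one application of Jensen's inequality.

\section{Introduction}\label{sec1}

Since the work of Gehring \cite{Ge} it has been known that a weight satisfying a
reverse H\"older inequality is integrable to a higher power than the one assumed.
Rearrangement is a way of making this gain explicit, because it reduces the
question to monotone functions of one variable.

Write $\av{\phi}{E}$ for the average of $\phi$ over a set $E$, and fix $p>1$ and
$c\ge1$. A weight, meaning a non-negative integrable function $\phi$, satisfies the
reverse H\"older inequality on $E$ if
\begin{equation}\label{RH}
\av{\phi^p}{E}\le c\,\av{\phi}{E}^p.
\end{equation}
For a weight $\phi$ on a probability space, $\phi^*$ denotes the non-increasing,
left-continuous function on $(0,1]$ that has the same distribution as $\phi$.

In dimension one, rearrangement costs nothing, by the following result of
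Korenovskii \cite{Ko1,Ko2}.

\begin{oldthm}\label{thA}
If a weight $\phi$ on $[0,1]$ satisfies \eqref{RH} on every subinterval, then so
does $\phi^*$.
\end{oldthm}

The exact range of integrability for non-increasing weights is due to D'Apuzzo and
Sbordone \cite{DS}. Nikolidakis \cite[Theorem 3]{Ni2} obtained it in the following
form, which involves only initial intervals.

\begin{oldthm}\label{thB}
Let $c>1$, and let $p_0(p,c)$ be the root $p_0>p$ of
\[
c\,\frac{p_0-p}{p_0}\Big(\frac{p_0}{p_0-1}\Big)^p=1.
\]
A non-increasing weight on $(0,1]$ that satisfies \eqref{RH} on $(0,t]$ for all
$t\in(0,1]$ belongs to $L^q$ whenever $p\le q<p_0(p,c)$.
\end{oldthm}

The subject of this note is the theorem of Nikolidakis and Melas \cite{NM}, which
makes Theorem \ref{thB} available for dyadic weights in any dimension.

\begin{thm}\label{main}
Let $\phi$ be a weight on $[0,1]^n$ that satisfies \eqref{RH} on every dyadic
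subcube, and put $k=2^n$. Then
\begin{equation}\label{goal}
\frac1t\int_0^t\phi^*(u)^p\,du\le(kc-k+1)\Big(\frac1t\int_0^t\phi^*(u)\,du\Big)^p,
\qquad 0<t\le1.
\end{equation}
More generally, \eqref{goal} holds for any weight on a probability space that
satisfies \eqref{RH} on every member of a $k$-homogeneous tree, in the sense of
Definition \ref{tree}.
\end{thm}

Let $A$ be the average of $\phi^*$ over $(0,t]$. The proof in \cite{NM} selects the
maximal cubes on which the average of $\phi$ exceeds $A$, and then the maximal ones
among their fathers. Inside each of the latter it builds, using non-atomicity, a set
on which the average is exactly $A$. A lemma quoted from \cite{Ko2} compares the
union of these sets with a set carrying the largest values of $\phi$, and two uses
of H\"older's inequality handle the remaining parts of the cubes.

From \cite{NM} we keep the underlying plan: find cubes of total measure at most
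$kt$ with averages at most $A$, and lose $(c-1)A^p$ per unit of measure on them. We
carry it out differently in two respects. First, the cubes come from a single
selection, applied to $(\phi-\phi^*(t))_+$. Second, we subtract from $s^p$ a convex
function $F(s)$, chosen so that $\int_0^t(\phi^*)^p-tA^p$ is \emph{equal} to the
integral of $\phi^p-F(\phi)$ over the whole space. Jensen's inequality then bounds
this integral cube by cube. The auxiliary sets, the comparison lemma and
non-atomicity are no longer needed.

The tools are classical. Lemma \ref{CZ} is the decomposition of Calder\'on and
Zygmund \cite{CZ}. Cutting $\phi$ at the height $\phi^*(t)$ is a standard step in
rearrangement estimates (see \cite{BS}), and comparing a convex function with its
chord is a standard step in inequalities for convex means (see \cite{HLP}). The
contribution here is the way they are combined.

We mention two related results. The constant $kc-k+1$ appeared earlier for dyadic
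$A_1$ weights, in \cite{Ni1}. Stolyarov, Vasyunin and Zatitskiy \cite{SVZ}, using a
martingale embedding theorem from \cite{SZ}, found the best reverse H\"older
constant for $\phi^*$ on \emph{all} subintervals. That constant is finite only when
$c<(1-2^{-n})^{1-p}$, whereas Theorem \ref{main} holds for every $c$.

\section{Preliminaries}\label{sec2}

Throughout, $(X,\mu)$ is a probability space and $k\ge2$ is an integer.

\begin{Def}\label{tree}
Start from $X$, split it into $k$ measurable sets of equal measure, split each of
these in the same way, and so on. The family $\ct$ of all the sets obtained,
including $X$, is called a $k$-homogeneous tree if it differentiates $L^1$: for each
$f\in L^1(X,\mu)$ and almost every $x$, we have $\av{f}{I}\to f(x)$ as $\mu(I)\to0$
with $x\in I\in\ct$.
\end{Def}

Two members of $\ct$ are nested or disjoint. Each $I\ne X$ is a piece of a unique
member $\widehat I$, its father, and $\mu(\widehat I)=k\mu(I)$. By Lebesgue's
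differentiation theorem, the dyadic subcubes of $[0,1]^n$ form such a tree with
$k=2^n$.

\begin{rem}
The differentiation property is also used in \cite{NM}, where it is stated in a
remark. We put it in the definition because it does not follow from the splitting
rule, and Theorem \ref{main} fails without it. Indeed, on the vertical dyadic strips
of $[0,1]^2$, every $L^p$ weight that depends only on the second coordinate
satisfies \eqref{RH} with some $c$, although it need not lie in any $L^q$, $q>p$.
\end{rem}

We use the Calder\'on--Zygmund decomposition in the following form.

\begin{lem}\label{CZ}
Let $f\ge0$ and $\int_Xf\,d\mu=t\le1$. There is an at most countable family of
disjoint sets $I_j\in\ct$ such that
\[
\sum_j\mu(I_j)\le kt,\qquad \av{f}{I_j}\le1,\qquad
f\le1\ \text{ a.e. outside }\bigcup_jI_j .
\]
\end{lem}

\begin{proof}
Take the maximal $I_j\in\ct$ with $\av{f}{I_j}>1/k$. They are disjoint, so
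$\sum_j\mu(I_j)\le k\sum_j\int_{I_j}f\,d\mu\le kt$. If $I_j=X$, then
$\av{f}{I_j}=t\le1$. Otherwise $\av{f}{I_j}\le k\av{f}{\widehat{I_j}}\le1$ by
maximality. Outside $\bigcup_jI_j$, differentiation gives $f\le1/k$ almost
everywhere.
\end{proof}

\section{Rearranging weights on $(X,\mu,\ct)$}\label{sec3}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By \eqref{RH} on $X$ we have $\phi\in L^p$. Fix $t\in(0,1]$ and put
\[
\la=\phi^*(t),\qquad A=\frac1t\int_0^t\phi^*(u)\,du\ge\la .
\]
If $A=\la$, then $\phi^*$ is constant on $(0,t]$ and \eqref{goal} is clear. So let
$A>\la$.

Since $\phi^*\ge\la$ on $(0,t]$ and $\phi^*\le\la$ on $(t,1]$, the function
$f=(\phi-\la)_+/(A-\la)$ has integral $t$. Let $I_j$ be the sets given by Lemma
\ref{CZ}. As $\phi\le\la+(A-\la)f$, we get
\begin{equation}\label{cubes}
\sum_j\mu(I_j)\le kt,\qquad a_j:=\av{\phi}{I_j}\le A,\qquad
\phi\le A\ \text{ a.e. outside }\bigcup_jI_j .
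\end{equation}

To the right of $\la$, replace the graph of $s^p$ by the line through $(\la,\la^p)$
and $(A,A^p)$:
\[
F(s)=\begin{cases}
s^p, & 0\le s\le\la,\\[1mm]
\la^p+\dfrac{A^p-\la^p}{A-\la}\,(s-\la), & s\ge\la .
\end{cases}
\]
The slope of the line is at least $p\la^{p-1}$, and a chord of a convex function
lies above its graph. Hence
\begin{equation}\label{chord}
F\text{ is convex},\qquad F(s)\ge s^p\quad\text{for }0\le s\le A .
\end{equation}
Because $F$ is affine on $[\la,\infty)$, we have $\int_0^tF(\phi^*)\,du=tF(A)=tA^p$.
On $(t,1]$ we have $F(\phi^*)=(\phi^*)^p$. Therefore
\[
\int_0^t(\phi^*)^p\,du-tA^p=\int_0^1\big[(\phi^*)^p-F(\phi^*)\big]\,du
=\int_X\big[\phi^p-F(\phi)\big]\,d\mu .
\]
By \eqref{cubes} and \eqref{chord}, the last integrand is at most $0$ almost
everywhere outside $\bigcup_jI_j$. On $I_j$, the hypothesis gives
$\av{\phi^p}{I_j}\le ca_j^p$, while Jensen's inequality and \eqref{chord} give
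$\av{F(\phi)}{I_j}\ge F(a_j)\ge a_j^p$. Thus
\begin{equation}\label{end}
\int_0^t(\phi^*)^p\,du-tA^p\le(c-1)\sum_j\mu(I_j)\,a_j^p\le(c-1)\,kt\,A^p,
\end{equation}
which is \eqref{goal}.
\end{proof}

The higher integrability result of \cite{NM} follows as it does there.

\begin{cor}
If $c>1$ and a weight $\phi$ satisfies \eqref{RH} on all members of $\ct$, then
$\phi\in L^q(X,\mu)$ for $p\le q<p_0(p,kc-k+1)$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, Theorem \ref{thB} applies to $\phi^*$ with the constant
$kc-k+1$, and $\phi$ has the same $L^q$ norm as $\phi^*$.
\end{proof}

\begin{rem}
The argument gives slightly more than \eqref{goal}. We have
$a_j\le\la+(A-\la)\av{f}{I_j}$ with $0\le\av{f}{I_j}\le1$, so by convexity
$a_j^p\le\la^p+(A^p-\la^p)\av{f}{I_j}$. The sum in \eqref{end} is therefore at most
$kt\la^p+t(A^p-\la^p)$, and
\[
\frac1t\int_0^t(\phi^*)^p\,du\le
c\Big(\frac1t\int_0^t\phi^*\,du\Big)^p+(k-1)(c-1)\,\phi^*(t)^p .
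\]
Note also that homogeneity of the tree was used only through the inequality
$\mu(\widehat I)\le k\mu(I)$.
\end{rem}

\begin{rem}
The only properties of $s^p$ that we used are that it is non-negative,
non-decreasing and convex. Let $\Phi$ be any such function on an interval
$J\subseteq\R$, and let $\phi:X\to J$ be integrable, with
$\av{\Phi(\phi)}{I}\le c\,\Phi(\av{\phi}{I})$ for all $I\in\ct$. Let $\phi^*$ again
be the non-increasing function with the same distribution as $\phi$. The same proof,
with $\Phi(s)$ in place of $s^p$, gives
\[
\av{\Phi(\phi^*)}{(0,t]}\le(kc-k+1)\,\Phi\big(\av{\phi^*}{(0,t]}\big)
\]
for $0<t<1$, and the case $t=1$ follows from the hypothesis on $X$.

For a positive weight $w$, take $J=(-\infty,0)$, $\Phi(s)=(-s)^{1-p}$ and
$\phi=-w^{-1/(p-1)}$. The hypothesis becomes the Muckenhoupt condition
$\av{w}{I}\av{w^{-1/(p-1)}}{I}^{p-1}\le c$. Since $\phi^*=-(w^*)^{-1/(p-1)}$, the
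conclusion is the same condition for $w^*$ on the intervals $(0,t]$, with constant
$kc-k+1$. This is the variant stated without details at the end of \cite{NM}.
\end{rem}

\end{document}
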